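\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Leg}{\mathcal{L}}
\newcommand{\metric}{\mathrm{g}}
\newcommand{\ol}{\overline}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vreg}{V_{\mathrm{reg}}}
\newcommand{\Vpr}{V_{\mathrm{pr}}}

\title[Riemannian metrics for singular Finsler foliations]{Semi-local models and Riemannian metrics for singular Finsler foliations}
\author{Claude}
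\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandrino, Alves and Javaloyes asked whether every singular Finsler foliation is a singular Riemannian foliation for some metric. We show that the answer is negative, and that on a complete Finsler manifold it becomes positive after a homeomorphism which is smooth outside the isolated singular leaves. No homeomorphism is needed if there are no such leaves, and a $C^1$-diffeomorphism suffices if no leaf is a hypersurface. The proof combines linear holonomy with a rigidity theorem for foliations of Minkowski spaces.
\end{abstract}

\maketitle

\section{Introduction}

A regular foliation whose leaves are locally equidistant for a Finsler metric is always Riemannian. This answers a problem of Ghys \cite[Appendix E]{Molino}; see \cite{JW,MM,PP}. The local quotients of such a foliation carry Finsler metrics, and averaging their fundamental tensors gives a transverse Riemannian metric. As a consequence, the structure theory of Riemannian foliations applies in the Finsler setting.

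Alexandrino, Alves and Javaloyes \cite{AAJ} introduced singular Finsler foliations and asked whether the same is true for them: \emph{is every singular Finsler foliation a singular Riemannian foliation for some Riemannian metric?} The averaging argument no longer works, because the normal spaces of the leaves jump in dimension. They gave a positive answer for Randers metrics and locally closed leaves. We also recall positive results of Alexandrino, Alves and Mar\c{c}al for certain $(\alpha,\beta)$-metrics, which we have not been able to consult and do not use.

In this paper we answer the question for arbitrary complete Finsler metrics, with no closedness assumption on the leaves. There are counterexamples, but the obstruction is confined to the isolated singular leaves and disappears after a change of coordinates along them. Around these leaves we adapt the idea by which Alexandrino, Inagaki, de Melo and Struchiner \cite{AIMS} describe singular Riemannian foliations semi-locally: linearize the vector fields tangent to the foliation, lift their flows to the frame bundle, and recover the foliation from one fibre and a connection.

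Before stating the results, we point out that the degree of differentiability matters here. Smooth means $C^\infty$, and we call a foliation \emph{Riemannian} only when it is so for a smooth metric in the given smooth structure. Manifolds are connected. Finsler metrics need not be reversible, and \emph{complete} means that geodesics are defined for all real times.

\subsection*{Singular Finsler Foliations and Isolated Leaves}

A partition $\F$ of a manifold $M$ into connected immersed submanifolds is a \emph{singular foliation} if the smooth vector fields tangent to the leaves span all their tangent spaces. Let $\Phi$ be a Finsler metric with fundamental tensor $g_v$. A vector $v$ is \emph{orthogonal} to a submanifold if $g_v(v,\cdot)$ annihilates its tangent space. We call $\F$ a \emph{singular Finsler foliation} (SFF) if a geodesic which is orthogonal to one leaf is orthogonal to all the leaves it meets. If $\Phi$ is Riemannian, $\F$ is a \emph{singular Riemannian foliation} (SRF).

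The following elementary example shows what can go wrong.

\begin{example}[Minkowski spheres]\label{ex:spheres}
Let $\Phi$ be a reversible Minkowski norm on a vector space $V$, $\dim V\geq 2$, which does not come from an inner product. Let $\F$ consist of $\{0\}$ and the spheres $\{\Phi=c\}$. This is a singular foliation, since the tangent fields supported away from $0$ already span the tangent spaces of the leaves. The geodesics orthogonal to a leaf are the lines through $0$, and these are orthogonal to every leaf. So $\F$ is an SFF.

Suppose that a $C^1$-diffeomorphism $\Psi$ takes $\F$ to an SRF for a metric $\metric$. The leaves near the point leaf $\Psi(0)$ lie in distance spheres. Hence, for small $t>0$, the distance from $\Psi(0)$ to $\Psi(tv)$ is the same for all $v$ with $\Phi(v)=1$. Dividing by $t$ and letting $t\to0$, we find that $|d\Psi_0v|_\metric$ is constant on $\{\Phi=1\}$. Then $\Phi$ is Euclidean, a contradiction. In particular $\F$ is not Riemannian. A compact version is given in Example \ref{ex:compact}.
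\end{example}

We call a leaf $L$ with $\dim L<\dim M$ \emph{isolated} if a point of $L$ has a neighbourhood in which all points outside one plaque of $L$ lie on leaves of larger dimension. The origin in Example \ref{ex:spheres} is such a leaf. The isolated leaves of an SFF are closed and form a locally finite family (Lemma \ref{lem:isolated}). Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\F$ be an SFF on a complete Finsler manifold $M$, and let $Z$ be the union of its isolated leaves. There are a homeomorphism $\Psi:M\to M$ and a smooth Riemannian metric $\metric$ on $M$ such that $\Psi(\F)$ is an SRF of $(M,\metric)$ and:
\begin{enumerate}
\item[(a)] $\Psi$ restricts to a smooth diffeomorphism on $M\setminus Z$ and on every leaf;
\item[(b)] if $Z=\emptyset$, then $\Psi=\id$, so that $\F$ itself is Riemannian;
\item[(c)] if no leaf of $\F$ has codimension one, then $\Psi$ is a $C^1$-diffeomorphism;
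\item[(d)] if the leaves have compact closures, then $\metric$ is complete.
\end{enumerate}
\end{theorem}

Example \ref{ex:spheres} shows that the hypotheses of (b) and (c) cannot be dropped. We do not decide whether $\Psi$ can be taken $C^\infty$ in (c).

By Theorem \ref{thm:main}, topological results about SRFs on compact manifolds hold for SFFs. For instance, the classification of Ge and Radeschi \cite{GR}, which is the next statement for SRFs, gives:

\begin{corollary}
A closed simply connected $4$-manifold which carries an SFF, other than the foliations by points and by a single leaf, is diffeomorphic to a connected sum of copies of the standard $S^4$, $\pm\mathbb{CP}^2$ and $S^2\times S^2$.
\end{corollary}

\subsection*{Foliations of Minkowski Spaces}

The slice theorem of \cite{AAJ} relates SFFs to foliations of Minkowski spaces. Many of the latter can be built from a Euclidean SRF and a norm which is constant on its leaves; see \cite{Xu} for the isoparametric case. We prove that the spheres are the only examples which do not arise from Euclidean ones.

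\begin{theorem}\label{thm:minkowski}
Let $\F$ be an SFF of a Minkowski space $(V,\Phi)$, $\dim V\geq2$, which has $\{0\}$ as a leaf. Then either the other leaves are the spheres of $\Phi$, or $\F$ is an SRF for some inner product on $V$.
\end{theorem}

In the second case, closed leaves are therefore real algebraic varieties by \cite{LR}, although $\Phi$ is only assumed to be smooth.

\subsection*{Linear Holonomy and the Semi-Local Model}

For an SRF, the normal bundle of a leaf comes with a fibre metric, and \cite{AIMS} lifts the linearized flows to the orthonormal frames; see also \cite{MR,Molino}. We proceed in the opposite order. We lift the flows to the bundle of all frames, and use a leaf of the lifted foliation to spread the inner product of Theorem \ref{thm:minkowski} over the normal bundle. The result is a model of the kind considered in \cite[Example 1.2]{AIMS}.

\begin{theorem}\label{thm:model}
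Let $L$ be an isolated leaf of an SFF $\F$ on a complete Finsler manifold, and let $E$ be its normal bundle. There are a Sasaki metric on $E$ and a homothety invariant SRF $\F_0$ for this metric, having the zero section as a leaf, with the following property. A saturated tube around $L$ is mapped onto a neighbourhood of the zero section by a homeomorphism which is smooth off $L$ and takes $\F$ to $\F_0$. If no leaf of $\F$ has codimension one, then $\F$ is also $C^1$-diffeomorphic to $\F_0$ near $L$.
\end{theorem}

\subsection*{Organization of the Paper}

Section \ref{sec:prelim} collects known facts and translates the problem into one about Hamiltonians. Theorem \ref{thm:minkowski} is proved in Section \ref{sec:minkowski} and Theorem \ref{thm:model} in Section \ref{sec:model}. Section \ref{sec:other} treats the leaves which are not isolated, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}.

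\section{Preliminaries}\label{sec:prelim}

\subsection{A few facts about singular foliations}

Vector fields tangent to the leaves are called \emph{vertical}. Let $\D$ be the group generated by the flows of compactly supported vertical fields. We use the following facts from \cite{Stefan,Sussmann}. The leaves are the orbits of $\D$, and a smooth curve contained in a leaf is tangent to it. A point $b$ with $\dim L_b=d$ has a \emph{product chart} $W=\R^d\times T$, centred at $b$, in which each $P_z=\R^d\times\{z\}$ lies in a leaf. The dimension of the leaves is lower semicontinuous.

Let $\pi:T^*M\to M$ be the projection. For a vector field $X$ put $\mu_X(\alpha)=\alpha(X)$. The \emph{conormal set}
\[
N=\{\alpha\in T^*M:\ \mu_X(\alpha)=0\text{ for all vertical }X\}
\]
is closed, and its fibre $N_x$ is the annihilator of $T_xL_x$. It is preserved by the cotangent lift $\varphi_*$ of every $\varphi\in\D$. A smooth function $f$ on an open set is \emph{basic} if $df$ takes values in $N$.

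\subsection{A few facts about Finsler geometry}

Let $\Phi^*$ be the dual metric, $H=\frac12(\Phi^*)^2$, and $\Leg(v)=g_v(v,\cdot)$ the Legendre transformation. We write $DH$ and $D^2H$ for fibre derivatives. Then $DH=\Leg^{-1}$, and $D^2H$ is positive definite off the zero section. The gradient of a function is $\nabla\psi=DH_{d\psi}$. Let $\Theta_t$ be the Hamiltonian flow of $H$ on $T^*M\setminus0$, and $e_t=\pi\circ\Theta_t$. The geodesics are the curves $t\mapsto e_t(\alpha)$.

We need two standard facts about the distance from an embedded submanifold $P$; see \cite{AJ,BP}.
\begin{enumerate}
\item[(F1)] Geodesics leaving $P$ orthogonally minimize the distance from $P$ for a locally uniform time. Each point of $P$ has a neighbourhood $O$ such that $\psi=d(P,\cdot)$ is positive and smooth on $O\setminus P$. There, $d\psi$ is the Legendre transform of the final unit velocity of the unique shortest geodesic from $P$, which starts orthogonally. The same holds for $d(\cdot,P)$, with minus the Legendre transform of the initial velocity.
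\item[(F2)] If a geodesic minimizes the distance from $P$ on $[0,\epsilon]$, then for $0<t<\epsilon$ it is the only minimizer to its point at time $t$, and this point is not focal.
\end{enumerate}
Fact (F1) is an application of the inverse function theorem in polar coordinates. It therefore holds uniformly for a smooth family of submanifolds, and $\psi$ is smooth in the parameter.

\subsection{A few facts about SRF}

We use the following results about an SRF. The first is local and does not require completeness.
\begin{enumerate}
\item[(R1)] The components of the union of the leaves of a given dimension are embedded submanifolds. The \emph{regular} leaves, those of maximal dimension, fill an open dense set, and the other components have codimension at least two \cite[Chapter 6]{Molino}, \cite{LT}.
\item[(R2)] If the leaves are compact, the regular ones have finite holonomy. Those with trivial holonomy, called \emph{principal}, fill an open dense set, on which the foliation is given by a proper submersion \cite[Chapter 3]{Molino}.
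\item[(R3)] On a complete manifold, the closures of the leaves form an SRF \cite{AR-closure}.
\item[(R4)] For a regular Riemannian foliation of a compact simply connected manifold, the leaf closures are the orbits of the leaves under an abelian Lie algebra of global transverse Killing fields \cite[Chapter 5]{Molino}.
\end{enumerate}

\subsection{Adapted Hamiltonians}

A smooth function $G$ on an open subset of $T^*M$ is \emph{adapted} if the local flow of its Hamiltonian vector field $\vec G$ preserves $N$. Thus $\F$ is an SFF exactly when $H$ is adapted; compare \cite{AD} for submersions. A \emph{quadratic Hamiltonian} is a smooth function on $T^*M$ which is a quadratic form on each fibre. The foliation is Riemannian exactly when it has a positive definite adapted quadratic Hamiltonian.

For $\alpha\in N$, let $C_\alpha\subset T_\alpha T^*M$ be the span of the vectors $\vec f(\alpha)$, where $f$ is smooth near $\alpha$ and $f|_N$ has a local maximum at $\alpha$.

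\begin{lemma}\label{lem:char}
\begin{enumerate}
\item[(a)] $G$ is adapted if and only if $dG(C_\alpha)=0$ for all $\alpha\in N$ in its domain.
\item[(b)] $C_\alpha$ contains $\vec\mu_X(\alpha)$ for every vertical $X$, and $d\pi(C_\alpha)$ is the tangent space of the leaf. Where the dimension of the leaves is locally constant, $d\pi$ is injective on $C_\alpha$.
\item[(c)] A local diffeomorphism of $T^*M$ which preserves $N$, and multiplies the symplectic form by a nonzero constant, preserves $C$ and the class of adapted functions.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bony's theorem \cite[Th\'eor\`eme 2.1]{Bony}, the flow of a smooth vector field $Y$ preserves a closed set if and only if $df(Y)=0$ at each point where the restriction of a smooth $f$ to the set has a local maximum. Since $df(\vec G)=-dG(\vec f)$, this gives (a).

The first claim of (b) holds because $\mu_X$ vanishes on $N$. If $f|_N$ has a local maximum at $\alpha\in N_x$, then the fibre derivative $d\pi(\vec f(\alpha))$ annihilates the subspace $N_x$, so it lies in $T_xL_x$. Where the leaves have constant dimension $r$, the set $N$ is cut out transversally by $\mu_{X_1},\dots,\mu_{X_r}$ for a vertical frame $X_i$. There $C_\alpha$ is spanned by the $\vec\mu_{X_i}(\alpha)$, whose projections are independent. Item (c) is clear from the definitions.
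\end{proof}

Item (a) gives rules which we use constantly. Sums, products, integrals over a parameter and $C^1_{\mathrm{loc}}$-limits of adapted functions are adapted. So are basic functions, pulled back by $\pi$, and functions whose differential vanishes at the points of $N$. Finally, for any smooth $\lambda$,
\begin{equation}\label{eq:glue}
G_1,G_2\text{ adapted and }G_1|_N=G_2|_N\quad\Longrightarrow\quad\lambda G_1+(1-\lambda)G_2\text{ adapted}.
\end{equation}

\begin{example}\label{ex:compact}
In Example \ref{ex:spheres}, write $V\setminus0=(0,\infty)\times S$ with radial coordinate $r=\Phi$. Let $H_1$ be the Hamiltonian of a product Riemannian metric $dr^2+g_S$. Both $H$ and $H_1$ are adapted, and they agree on $N=\R\,dr$. By \eqref{eq:glue} we can interpolate between $H$, near the origin, and $H_1$, for $r\geq1$. Doubling the ball $\{r\leq2\}$ gives an SFF of a sphere which is not Riemannian.
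\end{example}

From now on $\F$ is an SFF. The next lemma concerns the osculating metric $g_{\nabla\psi}$, a familiar tool in Finsler geometry \cite{AAD,Shen}. Its proof only uses that $H$ is adapted near the graph of $d\psi$.

\begin{lemma}\label{lem:osc}
Let $\psi$ be a basic function without critical points. Then the positive definite quadratic Hamiltonian $h_\psi(\alpha)=D^2H_{d\psi}(\alpha,\alpha)$ is adapted, and the local flow of $\nabla\psi$ preserves the tangent spaces of the leaves.
\end{lemma}

\begin{proof}
For $s\neq0$, the map $\alpha\mapsto d\psi+s\alpha$ preserves $N$ and multiplies the symplectic form by $s$. So $H(d\psi+s\alpha)$ is adapted, and so is its limit for $s\to0$. The first two derivatives at $s=0$ are limits of difference quotients, hence adapted. They are $\mu_{\nabla\psi}$ and $h_\psi$, and the Hamiltonian flow of $\mu_{\nabla\psi}$ is the cotangent lift of the flow of $\nabla\psi$.
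\end{proof}

\subsection{Distances and isolated leaves}

Assume now that $M$ is complete. Item (b) below is the property known as equifocality; see \cite{AT,LT} for SRFs and \cite{AAJ,AAJ2} for Finsler cases.

\begin{lemma}\label{lem:slide}
\begin{enumerate}
\item[(a)] A smooth curve which is everywhere tangent to the leaves stays in one leaf.
\item[(b)] Let $\varphi\in\D$ and $\alpha\in N\setminus0$. Then $H(\varphi_*\alpha)=H(\alpha)$, and $e_t(\varphi_*\alpha)$ and $e_t(\alpha)$ lie on the same leaf for every $t\in\R$.
\item[(c)] If $B$ is closed and saturated, $d(B,\cdot)$ and $d(\cdot,B)$ are constant on leaves.
\item[(d)] If $d(L_b,x)<\delta$, then $L_x$ meets the ball $\{d(b,\cdot)<\delta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $P$ be a plaque through a point $c(s_0)$ of the curve. By (F1), $\psi=d(P,\cdot)$ is basic on $O\setminus P$. Near $s_0$, the continuous function $\psi\circ c$ has zero derivative wherever it is positive. Hence it vanishes near $s_0$.

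(b) We may assume that $\varphi$ belongs to the flow $\varphi_s$ of a vertical field. The curve $s\mapsto(\varphi_s)_*\alpha$ is tangent to $C$, so $H$ is constant on it. Its image under $\Theta_t$ is again tangent to $C$, so the projection of this image is tangent to the leaves. Now apply (a).

(c) Let $x\notin B$. A shortest geodesic from $B$ to $x$ is orthogonal to the leaf where it starts. Hence there is $\alpha\in N_x$ with $e_{-1}(\alpha)\in B$ and $\Phi^*(\alpha)=d(B,x)$. By (b), $d(B,\varphi(x))\leq d(B,x)$ for all $\varphi\in\D$, and equality follows. The other function is treated in the same way.

(d) Choose $y\in L_b$ with $d(y,x)<\delta$. Then $d(b,\ol{L_x})=d(y,\ol{L_x})<\delta$ by (c).
\end{proof}

By (c), applied to its complement, an open leaf is all of $M$. We exclude this trivial case from now on.

\begin{lemma}\label{lem:isolated}
An isolated leaf does not meet the domain of a basic function without critical points. The set $Z$ is closed, and the isolated leaves form a locally finite family of closed embedded submanifolds of codimension at least two.
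\end{lemma}

\begin{proof}
Let $\psi$ be such a function. Along an integral curve of $\nabla\psi$ the dimension of the leaves is constant, by Lemma \ref{lem:osc}. The curve is not tangent to the leaves, because $d\psi(\nabla\psi)>0$. This proves the first claim.

Take a plaque $P$ through any point $x$, and $O$ and $\psi$ as in (F1). Then $Z\cap O\subset P$. So if $x\in\ol Z$, the leaf $L_x$ is isolated and $Z\cap O=P\cap O$. Finally, the leaves near $P$ lie in level sets of $\psi$, so a hypersurface cannot be an isolated leaf.
\end{proof}

\section{Foliations of Minkowski Spaces}\label{sec:minkowski}

In this section we prove Theorem \ref{thm:minkowski}. Let $(V,\Phi)$ be a Minkowski space with $\dim V\geq2$, and let $S=\{\Phi=1\}$. On $T^*V=V\times V^*$ we have
\[
\Theta_t(p,\alpha)=(p+tv,\alpha),\qquad v=\Leg^{-1}(\alpha).
\]
Recall also that $\Leg=d(\Phi^2/2)$ and $d\Leg_v=g_v$.

Call a singular foliation of $V\setminus0$ \emph{admissible} if it is invariant under positive homotheties, $\Phi$ is basic, and $H$ is adapted on $\{p\neq0,\ \alpha\neq0\}$. The foliation in Theorem \ref{thm:minkowski} is admissible. Indeed $\Phi=d(0,\cdot)$ is basic, and Lemma \ref{lem:osc} applies to the Euler field $\nabla(\Phi^2/2)$. It therefore suffices to prove the following statement, which is the one needed in Section \ref{sec:model}.

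\begin{proposition}\label{prop:admissible}
If $\F$ is admissible, then either its leaves are the spheres of $\Phi$, or $\F\cup\{0\}$ is an SRF for an inner product on $V$.
\end{proposition}

\subsection{The Hessian metric and the dual foliation}

By Lemma \ref{lem:osc} with $\psi=\Phi^2/2$, the foliation $\F$ is an SRF for the metric $g:p\mapsto g_p$ on $V\setminus0$. This is a cone metric $dr^2+r^2g_S$, with $r=\Phi$. The function $r$ and the momentum $\mu_{\partial_r}$ are adapted. Hence so is the cometric $g_S^{-1}=r^2(g^{-1}-\mu_{\partial_r}^2)$, and $\F|_S$ is an SRF of the compact manifold $(S,g_S)$.

A leaf of codimension one in $V$ is open in its sphere, hence is the whole sphere. So we assume for the rest of the section that \emph{all leaves have codimension at least two}. Let $\F^*=\Leg(\F)$, and add the origin as a leaf to both $\F$ and $\F^*$.

\begin{lemma}\label{lem:dual}
A covector $\alpha$ annihilates $T_p\F$ if and only if $p$ annihilates $T_\alpha\F^*$. Consequently $\F$ is an SFF of $(V,\Phi)$ and $\F^*$ is an SFF of $(V^*,\Phi^*)$.
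\end{lemma}

\begin{proof}
We may assume that $p\neq0$ and $\alpha=\Leg(v)\neq0$. The annihilator of $T_\alpha\F^*$ is
\[
N^\alpha=\{p:\ g_v(p,T_v\F)=0\}.
\]
It contains $v$ and has dimension at least two.

Let $(p,\alpha)\in N$. To prove $p\in N^\alpha$ we may assume $p\notin\R v$. Then the line $p+tv$ misses the origin, so $(p+tv,\alpha)\in N$ for all $t$. Rescaling, $(v+sp,\alpha)\in N$ for $s>0$. Also $\Leg(v+sp)\in N_{v+sp}$, because $\Phi$ is basic. Thus for every vertical $X$,
\[
\big(\Leg(v+sp)-\Leg(v)\big)\big(X(v+sp)\big)=0 .
\]
Dividing by $s$ and letting $s\to0$ gives $g_v(p,X(v))=0$.

Conversely, let $p\in N^\alpha\setminus\R v$. Then $\alpha_s=\alpha+s\,g_v(p,\cdot)$ lies in $N_v$, and $v_s=\Leg^{-1}(\alpha_s)=v+sp+o(s)$. For small $s\neq0$ the line $v+tv_s$ misses the origin, so $(v-v_s,\alpha_s)\in N$. Divide the first entry by $|s|$ and let $s\uparrow0$. Since $N$ is closed, $(p,\alpha)\in N$. The set $N^\alpha\setminus\R v$ is dense in $N^\alpha$, so the same holds for all $p\in N^\alpha$.

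We have shown that $N$ is the conormal set of both foliations. The two geodesic flows translate $p$ by multiples of $\Leg^{-1}(\alpha)\in N^\alpha$, and $\alpha$ by multiples of $\Leg(p)\in N_p$. So both preserve $N$.
\end{proof}

Our next goal is a positive definite quadratic form which is constant on the leaves of $\F$. The following lemma allows us to assume that they are compact.

\begin{lemma}\label{lem:closure}
The closures of the leaves of $\F$ form an admissible foliation $\ol\F$, whose leaves have codimension at least two.
\end{lemma}

\begin{proof}
By (R3) on $S$, the partition $\ol\F$ is a homothety invariant singular foliation. Let $\ol N$ be its conormal set, $(p,\Leg(v))\in\ol N$, and $B$ the leaf of $\ol\F$ through $p$. By Lemma \ref{lem:slide}(c), $d(B,\cdot)$ and $d(\cdot,B)$ are constant on the leaves of $\F$, hence on their closures. By (F1), for small $t\neq0$ one of these functions is smooth at $p+tv$, with differential a nonzero multiple of $\Leg(v)$. So the closed set of times $t$ with $(p+tv,\Leg(v))\in\ol N$ is also open. Hence $\ol\F$ is admissible.

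It remains to exclude that the leaves of $\F|_S$ are dense. In that case $\F|_S$ is regular of positive codimension, and $\dim S\geq2$, so $S$ is simply connected. The abelian algebra of (R4) is then transversally transitive, so an element vanishing at one point vanishes everywhere. A basis of it is therefore a commuting transverse parallelism. The dual $1$-forms are closed and nowhere zero, which is impossible on a compact simply connected manifold.
\end{proof}

\subsection{The averaging operator}

Assume that the leaves are compact and not all points. Let $\Vpr\subset\Vreg\subset V\setminus0$ be the unions of the principal and of the regular leaves. The next lemma adapts the focal point argument of \cite[Section 4]{AR-isom}.

\begin{lemma}\label{lem:jacobian}
Let $\psi$ be a basic function without critical points on an open subset of $\Vreg$. Put $\tau_t=\id+t\nabla\psi$, and write $d\tau_t=I+tA$. Then $\tau_t$ maps connected plaques into leaves, and the eigenvalues of $A$ are real and locally constant along the leaves.
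\end{lemma}

\begin{proof}
The eigenvalues are real because $A=D^2H_{d\psi}\circ D^2\psi$ is the product of a positive definite and a symmetric matrix. Let $Q$ be a connected plaque, $p\in Q$, and $w=X(p)$ with $X$ vertical. Differentiating $d\psi(X)=0$ shows that $(w,D^2\psi\,w)=\vec\mu_X(p,d\psi_p)$. Applying $d\Theta_t$, we obtain
\begin{equation}\label{eq:jacobi}
(w+tAw,\ D^2\psi\,w)\in C_{(\tau_t(p),d\psi_p)} .
\end{equation}
By Lemmas \ref{lem:char}(b) and \ref{lem:slide}(a), $\tau_t(Q)$ lies in one leaf $L'$.

If $L'$ is not regular, then $d\tau_t$ has a kernel at every point of $Q$. Suppose that $L'$ is regular. If $w+tAw=0$, then \eqref{eq:jacobi} and Lemma \ref{lem:char}(b) give $D^2\psi\,w=0$, and hence $w=0$. So $d\tau_t$ is injective on $TQ$. It is therefore invertible exactly when the map induced by $\tau_t$ on local quotients has invertible derivative, and this condition is constant along $Q$.

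In both cases, the invertibility of $I+tA_p$ does not depend on $p\in Q$. So the ordered eigenvalues of $A_p$ are continuous functions on $Q$ with values in a fixed finite set.
\end{proof}

Consider the elliptic operator $\Delta f=\operatorname{div}(g^{-1}df)$ on $V\setminus0$, where the divergence is taken for Lebesgue measure. It is symmetric for this measure. If $f$ is basic on an open subset of $\Vreg$, then
\[
\nabla(\Phi^2/2+sf)=p+s\,g^{-1}df+O(s^2).
\]
The divergence of the left side is basic by Lemma \ref{lem:jacobian}. Differentiating at $s=0$, we see that \emph{$\Delta f$ is basic}.

Dividing the Lebesgue density by the transverse Riemannian density of $g$ gives a density on each regular leaf $L$. Let $m_L$ be the probability measure proportional to it. For $f\in C^\infty(V\setminus0)$ and $p\in\Vreg$ put
\[
\Av f(p)=\int_{L_p}f\,dm_{L_p}.
\]
This function is smooth on $\Vreg$, as one sees on a finite holonomy cover of a neighbourhood of a leaf. The next proof follows the method of Lytchak and Radeschi \cite{LR}.

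\begin{lemma}\label{lem:smooth}
$\Av f$ extends to a smooth function on $V\setminus0$.
\end{lemma}

\begin{proof}
Let $w$ be basic with compact support in $\Vpr$. Since $\Delta w$ is basic, Fubini's theorem gives
\[
\int w\,\Delta\Av f=\int\Av f\,\Delta w=\int f\,\Delta w=\int w\,\Delta f=\int w\Av\Delta f .
\]
Both $\Delta\Av f$ and $\Av\Delta f$ are basic. So they agree on $\Vpr$, and by continuity on $\Vreg$.

The leaves lie in spheres, so $\Av f$ and $\Av\Delta f$ are locally bounded in $V\setminus0$. By (R1), the complement of $\Vreg$ in $V\setminus0$ is a closed set of capacity zero. Such a set is removable for bounded solutions of $\Delta u=0$ \cite[Theorem 7.36]{HKM}. Subtracting from $\Av f$ a bounded local solution of $\Delta u=\Av\Delta f$, we conclude that $\Delta\Av f=\Av\Delta f$ holds in the sense of distributions on $V\setminus0$. By iteration $\Delta^j\Av f=\Av\Delta^jf$ is locally bounded for every $j$, and elliptic regularity applies.
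\end{proof}

\subsection{Polynomials along horizontal lines}

Call a line $t\mapsto p+tv$ \emph{good} if $p\in\Vpr$, $\Leg(v)\in N_p$ and $v\notin\R p$. Good lines miss the origin. Since $\dim N_p\geq2$, there is one through every $p\in\Vpr$. Given a good line, (R2) provides a basic function $\psi$ without critical points on a saturated neighbourhood of $L_p$, with $\nabla\psi(p)=v$. In the notation of Lemma \ref{lem:jacobian}, the line is $t\mapsto\tau_t(p)$.

For $k\in\mathbb Z$, let $\mathcal Q_k$ be the space of smooth functions on $V\setminus0$ which are positively homogeneous of degree $k$ and restrict to a polynomial on every good line. Such a restriction grows at most like $|t|^k$, so it has degree at most $k$. In particular $\mathcal Q_{-1}=0$.

\begin{lemma}\label{lem:lines}
If $f$ is a quadratic form, then $\Av f\in\mathcal Q_2$.
\end{lemma}

\begin{proof}
Homotheties preserve the measures $m_L$, so $\Av f$ is homogeneous of degree two. Take a good line, and let $L=L_p$. By Lemma \ref{lem:jacobian}, for all but finitely many $t$ the Jacobian of $\tau_t$ is a nonzero constant on $L$. Then $\tau_t$ is a covering map from $L$ onto a regular leaf $L'$. Since $\tau_t$ is foliated, it also multiplies the transverse density by a factor which is constant on $L$. Hence $(\tau_t)_*m_L=m_{L'}$, and
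\[
\Av f(p+tv)=\int_Lf\big(x+t\nabla\psi(x)\big)\,dm_L(x).
\]
The right side is a polynomial in $t$, and by continuity the identity holds for all $t$.
\end{proof}

\begin{lemma}\label{lem:poly}
Every element of $\mathcal Q_2$ is a quadratic form.
\end{lemma}

\begin{proof}
We claim that the partial derivatives of any $u\in\mathcal Q_k$ belong to $\mathcal Q_{k-1}$. Take a good line. For $x$ near $p$ the line $t\mapsto\tau_t(x)$ is also good. So $u(\tau_t(x))$ is a polynomial in $t$ of degree at most $k$, and by interpolation its coefficients are smooth in $x$. Differentiating at $x=p$, we find that
\[
du_{p+tv}\circ(I+tA_p)
\]
is a polynomial in $t$. Hence $t\mapsto du_{p+tv}$ is a rational function whose poles are among the zeros of $\det(I+tA_p)$. These zeros are real. But the function is continuous on $\R$, because the line misses the origin. So it has no poles, and the claim follows.

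If $u\in\mathcal Q_2$, its third derivatives lie in $\mathcal Q_{-1}=0$. Since $V\setminus0$ is connected, $u$ is a homogeneous polynomial of degree two.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:admissible}]
Consider an admissible foliation whose leaves have codimension at least two. There is a positive definite quadratic form which is constant on its leaves. This is trivial if they are points. Otherwise pass to the closures by Lemma \ref{lem:closure}, average any positive definite form, and apply Lemmas \ref{lem:lines} and \ref{lem:poly}.

By Lemma \ref{lem:dual}, this applies to $\F^*$. We obtain a positive definite form $q$ on $V^*$ with $dq_\alpha\in N^\alpha$ for $\alpha\neq0$. Its Hamiltonian flow $(p,\alpha)\mapsto(p+t\,dq_\alpha,\alpha)$ preserves $N$, again by Lemma \ref{lem:dual}. So $\F\cup\{0\}$ is an SRF for the inner product dual to $q$.
\end{proof}

\section{The Semi-local Model Around an Isolated Leaf}\label{sec:model}

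In this section we prove Theorem \ref{thm:model}. Fix an isolated leaf $L$ and a point $b\in L$. Put $E=TM|_L/TL$ and $V=E_b$.

\subsection{The linear holonomy}

The dual bundle of $E$ is $N|_L$. The restriction of $\Phi^*$ to it is dual to a fibrewise Minkowski norm $\Phi_E$ on $E$, with Legendre transformation $\Leg_E$. Define
\[
\Exp:E\to M,\qquad\Exp(v)=e_1(\Leg_Ev),\qquad\Exp(0_x)=x .
\]
The geodesic $t\mapsto\Exp(tv)$, $t\geq0$, has speed $\Phi_E(v)$, and its initial velocity projects to $v$ in $E$.

The group $\D$ acts on $E$ by its derivatives. The flow of a vertical field $X$ acts as the flow of the linearized field $X^\ell$. By Lemma \ref{lem:slide}(b) this action preserves $\Phi_E$, and
\begin{equation}\label{eq:sameleaf}
\Exp(\varphi\cdot v)\text{ and }\Exp(v)\text{ lie on the same leaf}\qquad(\varphi\in\D,\ v\in E).
\end{equation}

\begin{lemma}\label{lem:tube}
For some $\epsilon>0$, $\Exp$ is a homeomorphism from $\{\Phi_E<\epsilon\}$ onto the saturated tube $U=\{d(L,\cdot)<\epsilon\}$, and a diffeomorphism off the zero section. It takes a homothety invariant singular foliation $\F_E$ of $E$ to $\F|_U$. The fields $X^\ell$ are tangent to $\F_E$.
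\end{lemma}

\begin{proof}
Let $u=d(L,\cdot)$. By (F1), there is $\epsilon$ such that $u(\Exp v)=\Phi_E(v)$ for all $v\in V$ with $\Phi_E(v)\leq\epsilon$. By \eqref{eq:sameleaf} and Lemma \ref{lem:slide}(c), the same holds in every fibre. Completeness and (F2) now give the first claim.

On $U\setminus L$ the function $u$ is basic, and $\nabla(u^2/2)$ corresponds to the Euler field of $E$. By Lemma \ref{lem:osc}, the pullback of $\F$ is invariant under contractions, so it extends to $E$ by homotheties. The fields $X^\ell$ are tangent to it by \eqref{eq:sameleaf}, and they span the tangent spaces of the zero section.
\end{proof}

Following \cite{AIMS}, we lift the linearized flows to the bundle of frames, that is, of linear isomorphisms $V\to E_x$. Let $\widetilde L$ be the $\D$-orbit of the frame $\id_V$, and let $\Gamma=\widetilde L\cap\mathrm{GL}(V)$. Then $\Gamma$ is a group of linear isometries of $(V,\Phi_E)$, and $\widetilde L$ meets each fibre of the frame bundle in one $\Gamma$-orbit.

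Composing the flows of $\dim L$ vertical fields gives smooth local sections $\sigma:L'\to\widetilde L$ around every point of $L$. We call the resulting trivializations $E|_{L'}=L'\times V$ \emph{distinguished}. In them $\Phi_E$ does not depend on the base point, and each $L'\times\{v\}$ lies in a leaf. Hence
\[
\F_E=L'\times\F_V ,
\]
where $\F_V$ is the foliation induced by $\F_E$ on $V$. The group $\Gamma$ permutes the leaves of $\F_V$.

Fix a smooth tubular neighbourhood of $L$. Together with a distinguished trivialization it gives coordinates $(x,y)\in L'\times V$ on $M$, with $L=\{y=0\}$. Identifying $L'$ with an open subset of a Euclidean space, we have for $v\neq0$ and small $s\geq0$
\begin{equation}\label{eq:expansion}
\Exp(x,sv)=\big(x+s\,a(s,x,v),\ sv+s^2c(s,x,v)\big),
\end{equation}
where $a$ and $c$ are smooth up to $s=0$. The next lemma is a version of the slice theorem of \cite{AAJ}.

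\begin{lemma}\label{lem:slice}
$\F_V$ is admissible for the Minkowski norm $\Phi_E|_V$.
\end{lemma}

\begin{proof}
Only the condition on the Hamiltonian $H_V$ of this norm needs proof. Put $\delta_s(x,y)=(x,sy)$ and $\Exp_s(x,v)=\delta_s^{-1}\Exp(x,sv)$. The map $\Exp_s$ takes $\F_E$ to $\delta_s^{-1}\F$. By \eqref{eq:expansion} it converges to the identity in $C^\infty_{\mathrm{loc}}$ on $\{v\neq0\}$ as $s\to0$.

Let $(\xi,\eta)$ be the momenta of $(x,y)$. The Hamiltonian
\[
H_s=s^2H(x,sy;\xi,\eta/s)=H(x,sy;s\xi,\eta)
\]
is adapted to $\delta_s^{-1}\F$. On $\{\eta\neq0\}$ it converges in $C^\infty_{\mathrm{loc}}$ to $H(x,0;0,\eta)=H_V(\eta)$. Pulling $H_s$ back by the cotangent lift of $\Exp_s$ and passing to the limit, we see that $H_V(\eta)$ is adapted to $L'\times\F_V$ on $\{v\neq0,\ \eta\neq0\}$. Its flow fixes $x$ and $\xi$, so it is adapted to $\F_V$.
\end{proof}

\subsection{The Sasaki metric}

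The closure $\ol\Gamma$ is a compact group whose cotangent action preserves the conormal set of $\F_V$. Proposition \ref{prop:admissible} leaves two cases.
\begin{enumerate}
\item[(i)] $\F_V$ is an SRF for an inner product. Averaging the dual quadratic form over $\ol\Gamma$ keeps it adapted. So we may assume that the inner product is $\Gamma$-invariant.
\item[(ii)] The nonzero leaves of $\F_V$ are the spheres of $\Phi_E$. We choose any $\ol\Gamma$-invariant inner product whose norm satisfies $|v|\geq\Phi_E(v)$. This case occurs only if $\F$ has a leaf of codimension one.
\end{enumerate}
In both cases, declaring the frames in $\widetilde L$ to be isometries defines a fibre metric $|\cdot|$ on $E$. It is constant in distinguished trivializations, hence smooth.

Let $R:E\to E$ be the identity in case (i), and $R(v)=\Phi_E(v)\,v/|v|$, $R(0)=0$, in case (ii). Put $\F_0=R(\F_E)$. In a distinguished trivialization $\F_0=L'\times\F_{0,V}$, where $\F_{0,V}$ is an SRF of the Euclidean space $V$. In case (ii) it is the foliation by round spheres.

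Glue the product connections of the distinguished trivializations by a partition of unity on $L$. The result is a metric connection whose horizontal spaces are tangent to both $\F_E$ and $\F_0$. Its parallel transports preserve $\Phi_E$ and $|\cdot|$, so they commute with $R$. Choose a Riemannian metric on $L$, and let $h_0$ be the cometric of the Sasaki metric defined by these data.

\begin{lemma}\label{lem:sasaki}
$h_0$ is adapted to $\F_0$.
\end{lemma}

\begin{proof}
In a distinguished trivialization, $h_0=|\eta|^2+\sum_i\mu_{Y_i}^2$, where the $Y_i$ are the horizontal lifts of an orthonormal frame of $L'$. The first term is adapted because $\F_{0,V}$ is a Euclidean SRF. The $Y_i$ are tangent to $\F_0$, so the second term vanishes to second order on the conormal set.
\end{proof}

With $\kappa=\Exp^{-1}:U\to E$, the map $R\kappa$ now proves the first part of Theorem \ref{thm:model}.

\subsection{A chart of class $C^1$}

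The map $\kappa$ need not be differentiable at $L$, because the vectors orthogonal to $L$ form a cone and not a subspace. We correct this by sliding along the leaves. The next lemma completes the proof of Theorem \ref{thm:model}.

\begin{lemma}\label{lem:chart}
There is a $C^1$-diffeomorphism $\kappa'$ from a neighbourhood $U'\subset U$ of $L$ onto a neighbourhood of the zero section, equal to the identity on $L$ and smooth off $L$, which takes $\F$ to $\F_E$. Over $U'\setminus L$, the pullbacks of $h_0$ by $R\kappa'$ and by $R\kappa$ agree on $N$.
\end{lemma}

\begin{proof}
Let $\mathsf p$ be the projection of the fixed smooth tubular neighbourhood. For $w$ near $L$, let $\kappa'(w)$ be the parallel transport of $\kappa(w)$ along the short geodesic of $L$ from its foot point to $\mathsf p(w)$. In the coordinates above, write $\kappa(x,y)=(\tilde x,v)$. Then
\[
\kappa'(x,y)=\big(x,\mathcal P(x,\tilde x)v\big),
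\]
where $\mathcal P$ is smooth and $\mathcal P(x,x)=I$. Each $\mathcal P(x,\tilde x)$ is an orthogonal map which preserves every leaf of $\F_V$ and of $\F_{0,V}$.

Apply \eqref{eq:expansion} with $s=|v|$ and the unit vector $v/|v|$. It gives, for $v\neq0$,
\[
d\Exp=\begin{pmatrix}I&O(1)\\0&I\end{pmatrix}+O(|v|),
\]
and $d\kappa$ has the same form. Thus $\tilde x=x+O(|y|)$ with $d\tilde x$ bounded, and $v=y+O(|y|^2)$ with $dv=dy+O(|y|)$. It follows that
\[
\mathcal Pv=y+O(|y|^2),\qquad d(\mathcal Pv)=\mathcal P\,dv+(d\mathcal P)v=dy+O(|y|).
\]
So $\kappa'$ is $C^1$, and its derivative along $L$ is the identity. Hence it is a $C^1$-diffeomorphism on a neighbourhood $U'$ of $L$.

Since $\mathcal P$ commutes with $R$, the transition map $(R\kappa')(R\kappa)^{-1}$ has the local form
\[
(\tilde x,v)\mapsto\big(x(\tilde x,v),\ k(\tilde x,v)\,v\big),\qquad v\neq0,
\]
where $k$ is a smooth family of orthogonal maps preserving every leaf of $\F_{0,V}$. The vectors $(dk)v$ are therefore tangent to the leaf through $kv$. So a conormal covector $(0,\eta)$ pulls back to $(0,k^{\top}\eta)$, which is conormal and has the same length. The transition map thus preserves the conormal set of $\F_0$ and the values of $h_0$ on it. This proves the remaining claims.
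\end{proof}

\section{Adapted Metrics Around the Other Leaves}\label{sec:other}

Near a point outside $Z$, Lemma \ref{lem:osc} provides many adapted metrics. To spread them along a possibly non-closed leaf, we average them in a way which is compatible with all of $\D$.

\begin{proposition}\label{prop:other}
For every $b\notin Z$ there is a nonnegative adapted quadratic Hamiltonian $h^b$ on $M$ which is positive definite at $b$. Its support in $M$ is disjoint from $Z$, and $d(L_b,\cdot)$ is bounded on it.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the union of the leaves of dimension $d=\dim L_b$. Take a product chart $W=\R^d\times T$ at $b$ which is disjoint from $Z$. Then $\Sigma\cap W=\R^d\times T_\Sigma$, where $T_\Sigma$ is closed in $T$. For $z\in T_\Sigma$ the set $P_z$ is a plaque, so $\psi_z=d(P_z,\cdot)$ is basic where (F1) applies.

Since $L_b$ is not isolated, $T_\Sigma$ has points $z\neq0$ arbitrarily close to $0$. By (F1) with parameters, for such $z$ the function $\psi_z$ is basic and has no critical points near $b$. By Lemma \ref{lem:osc}, $\F$ is Riemannian near $b$. By (R1) we may therefore assume that $T_\Sigma$ is a submanifold of positive dimension.

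Again by (F1) with parameters, there are $\rho>0$ and neighbourhoods $O\subset W$ of $b$ and $T_0\subset T$ of $0$ with the following properties.
\begin{itemize}
\item The function $\psi_z(x)$ is smooth in $(z,x)\in T_0\times O$ where $x\notin P_z$.
\item Every geodesic of length less than $\rho$ which ends in $O$ starts in $\R^d\times T_0$. If it starts orthogonally to $P_z$, it is the shortest geodesic from $P_z$ to its end point.
\end{itemize}

\emph{The domain of integration.} For $x\in M$ put
\[
K_x=\{\beta\in N_x:\ 0<\Phi^*(\beta)<\rho,\ e_{-1}(\beta)\in\Sigma\}.
\]
For $x\in O$, the two properties show that $K_x$ is the image of the map
\[
z\mapsto\beta(z,x)=d_x(\psi_z^2/2),\qquad z\in T_\Sigma\cap T_0,\quad0<\psi_z(x)<\rho .
\]
This map is an embedding, since the $T$-coordinate of $e_{-1}(\beta)$ is a smooth left inverse. Give $K_x$ the volume induced by the Riemannian metric $D^2H$ of $N_x\setminus0$.

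Let $\varphi\in\D$. By Lemma \ref{lem:slide}(b), the linear map $\varphi_*:N_x\to N_{\varphi(x)}$ preserves $H$ and takes $K_x$ to $K_{\varphi(x)}$. So $K_x$ is a submanifold for every $x$ in the open saturated set $\Omega=\D\cdot O$, and $\varphi_*$ preserves these volumes.

\emph{The definition.} Choose $r<\rho$ with $\{d(b,\cdot)<3r\}\subset O$. The function $f=\max\{0,r-d(L_b,\cdot)\}$ is continuous and constant on leaves. Choose $z_0\in T_\Sigma\cap T_0$, $z_0\neq0$, so close to $0$ that $f>0$ on $P_{z_0}$ and $\psi_{z_0}(b)<r$. Let $\chi\geq0$ be smooth, with compact support in $(0,r)$ and $\chi(\psi_{z_0}(b))>0$. For $x\in\Omega$ and $\alpha\in T^*_xM$ set
\[
h^b(\alpha)=\int_{K_x}\chi(\Phi^*(\beta))\,f(e_{-1}(\beta))\,D^2H_\beta(\alpha,\alpha)\,d\mathrm{vol}(\beta).
\]
This form is nonnegative, and positive definite at $b$. It vanishes outside the closed set $\{d(L_b,\cdot)\leq2r\}$. By Lemma \ref{lem:slide}(d) this set lies in $\Omega$, which is disjoint from $Z$. We extend $h^b$ by zero.

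\emph{Smoothness and adaptedness.} Fix a smooth positive density $dz$ on $T_\Sigma$. For $x\in O$, write the volume of $K_x$ as $j(z,x)\,dz$, and put
\[
a_z(x)=\chi(\psi_z(x))\,f(P_z)\,j(z,x).
\]
The function $a_z(x)$ is smooth in $x$, with all derivatives continuous in $(z,x)$. Its support in $z$ is compact, locally uniformly in $x$, because $T_\Sigma$ is closed in $T$.

Moreover $a_z$ is basic. Indeed, if $\varphi_s$ is a vertical flow, then for small $s$ the functions $\psi_z$ are locally invariant under it. So $\beta(z,\varphi_s(x))=(\varphi_s)_*\beta(z,x)$, locally in $z$. Since $(\varphi_s)_*$ preserves volumes, $j(z,\varphi_s(x))=j(z,x)$.

Now let $\varphi\in\D$. Transporting the integral by $\varphi_*$, we obtain over $\varphi(O)$
\[
h^b=\int_{T_\Sigma\cap T_0}(a_z\circ\varphi^{-1})\;h_{\theta_z}\,dz,\qquad\theta_z=\tfrac12\psi_z^2\circ\varphi^{-1}.
\]
The functions $a_z\circ\varphi^{-1}$ and $\theta_z$ are basic, and $d\theta_z\neq0$ on the support of $a_z\circ\varphi^{-1}$. By Lemma \ref{lem:osc}, $h^b$ is smooth and adapted over $\varphi(O)$. These sets cover $\Omega$.
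\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $M'$ be the topological manifold $M$ with the following smooth structure. On $M\setminus Z$ it is the given one. Near each isolated leaf it is the one for which the map $R\kappa'$ of Section \ref{sec:model} is a diffeomorphism. The two prescriptions agree off $Z$, and they do not change the smooth structure of any leaf. By Lemma \ref{lem:chart}, $\F$ is a singular foliation of $M'$.

\subsection{The metric}

Let $L$ be an isolated leaf, with $\epsilon$, $U$ and $U'$ as in Section \ref{sec:model}. By Lemma \ref{lem:isolated}, $U$ contains no other isolated leaf. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and supported in $[0,\epsilon)$. Let $\lambda:M\to[0,1]$ be smooth, equal to $1$ near $L$ and supported in $U'$. Put
\[
h^L=\chi(d(L,\cdot))\,\Big(\lambda\,(R\kappa')^*h_0+(1-\lambda)\,(R\kappa)^*h_0\Big).
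\]
This is a nonnegative quadratic Hamiltonian, smooth on $M'$ and positive definite along $L$. It is adapted by Lemmas \ref{lem:sasaki} and \ref{lem:chart} and rule \eqref{eq:glue}, since the first factor is basic. The Hamiltonians $h^b$ of Proposition \ref{prop:other} vanish near $Z$, so they are smooth on $M'$ as well.

Among the $h^L$ and $h^b$, choose countably many $h_1,h_2,\dots$ such that at each point one of them is positive definite. If $c_i>0$ decrease fast enough, then $h=\sum c_ih_i$ converges in $C^\infty_{\mathrm{loc}}$. It is adapted and positive definite, so $\F$ is an SRF of $M'$ for the metric $h^{-1}$. If $Z=\emptyset$ then $M'=M$, which proves (b).

If the leaves have compact closures, each $h_i$ has compact support in $M$, by completeness. We can then also require $c_ih_i\leq2^{-i}\hat h$, where $\hat h$ is the cometric of a complete metric on $M'$. So $h\leq\hat h$, and $h^{-1}$ is complete.

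\subsection{The homeomorphism}

It remains to find a smooth diffeomorphism $\Psi:M'\to M$. Then $\metric=\Psi_*(h^{-1})$ has the required properties, including (a) and (d).

Define $M''$ like $M'$, using the charts $\kappa'$ in place of $R\kappa'$. The identity $M''\to M$ is a $C^1$-diffeomorphism. Approximating it in the strong $C^1$ topology gives a smooth diffeomorphism $\Psi_1:M''\to M$ \cite[Chapter 2, Theorem 2.7]{Hirsch}. If no leaf has codimension one, then $R=\id$ at every isolated leaf and $M'=M''$. We take $\Psi=\Psi_1$, which is a $C^1$-diffeomorphism for the original structure. This proves (c).

In general, consider an isolated leaf in case (ii), and put
\[
\widetilde R(v)=(1-\zeta(v))\,v+\zeta(v)\,R(v).
\]
Here $\zeta:E\to[0,1]$ is smooth, equal to $1$ near the zero section, and nonincreasing on rays. We choose its support inside $\kappa'(U')$ and so small that the corresponding subsets of $M$, for the different isolated leaves, are closed, disjoint and locally finite.

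On the ray through a vector $\theta$ with $|\theta|=1$, the map $\widetilde R$ is
\[
t\mapsto t\big(1-\zeta(t\theta)(1-\Phi_E(\theta))\big).
\]
Its derivative is positive, since $0<\Phi_E(\theta)\leq1$. So $\widetilde R$ is a homeomorphism, and a diffeomorphism off the zero section. It equals $R$ near the zero section and the identity outside the support of $\zeta$. The maps $(\kappa')^{-1}\widetilde R\kappa'$, extended by the identity, therefore define a smooth diffeomorphism $\Psi_2:M'\to M''$. We take $\Psi=\Psi_1\circ\Psi_2$. \qed

\end{document}
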